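\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}

\title[Stability of Yang-Mills blowup via an energy identity]{Global-in-space stability of Yang-Mills blowup\\ via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Glogi\'c's theorem that the explicit self-similar blowup solution of the Yang-Mills equations on $\R^{1+d}$, $d\geq5$, is asymptotically stable, globally in space, under small equivariant perturbations. The norms and the conclusions are those of the original result. The original proof depends on a mode stability theorem obtained by the quasi-solution method. We prove mode stability by hand, for all dimensions at once: an explicit rescaling of Taylor coefficients turns the eigenvalue equation into one with a positive energy identity. The nonlinear estimates, the compactness of the potential, and the persistence of regularity all follow from one product inequality.
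\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $A=A_\mu\,dx^\mu$ be an $\mathfrak{so}(d,\R)$-valued 1-form on Minkowski space $\R^{1+d}$, with covariant derivative $\mb D_\mu=\partial_\mu+[A_\mu,\cdot]$ and curvature $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. This paper is about blowup for the Yang-Mills equations in the temporal gauge,\footnote{The metric has signature $(-,+,\dots,+)$ and $t=x^0$. Latin indices are spatial, and repeated indices are summed.}
\begin{equation}\label{Eq:YM}
\mb D^\mu F_{\mu\nu}=0,\qquad A_0\equiv0.
\end{equation}
One calls $A$ \emph{equivariant} if
\begin{equation*}
A(t,x)=u(t,|x|)\sigma(x),\qquad \sigma_k^{ij}(x)=\delta_k^jx^i-\delta_k^ix^j,
\end{equation*}
for a real function $u$. For such 1-forms, \eqref{Eq:YM} is equivalent to
\begin{equation}\label{Eq:Radial}
\partial_t^2u-\partial_r^2u-\frac{d+1}{r}\partial_ru=(d-2)u^2(3-r^2u);
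\end{equation}
see \cite{Dum82}. In each energy supercritical dimension $d\geq5$, Bizo\'n-Biernat \cite{BizBie15} found the solution
\begin{equation}\label{Def:BB}
u_T(t,r)=\frac{1}{(T-t)^2}\phi\Big(\frac{r}{T-t}\Big),\qquad \phi(\rho)=\frac{\alpha}{\rho^2+\beta},
\end{equation}
where
\begin{equation}\label{Def:ab}
\alpha=2\Big(1+\sqrt{\tfrac{d-4}{3(d-2)}}\Big),\qquad \beta=\tfrac13\Big(2d-8+\sqrt{3(d-2)(d-4)}\Big).
\end{equation}
The associated Yang-Mills field is self-similar with profile $\Phi(x):=\phi(|x|)\sigma(x)$. For $T=1$ its initial data are $(\Phi,\Phi+\Lambda\Phi)$, where $\Lambda f(x):=x\cdot\nabla f(x)$.

\subsection{The main result}
Our purpose is to give a simple and complete proof of the following theorem of Glogi\'c \cite[Theorem 1.1]{Glo23}.

\begin{theorem}\label{Thm:Main}
For every $d\geq5$ there are $M\geq1$ and $\omega>0$ such that the following is true for all sufficiently small $\varepsilon>0$. Let $\varphi_0,\varphi_1$ be equivariant 1-forms of Schwartz class with
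\begin{equation}\label{Eq:Small}
\norm{\varphi_0}_{\dot H^{\frac{d-1}2}\cap\dot H^{\frac d2}(\R^d)}+\norm{\varphi_1}_{\dot H^{\frac{d-3}2}\cap\dot H^{\frac d2-1}(\R^d)}\leq\frac\varepsilon M.
\end{equation}
Then, for some $T\in[1-\varepsilon,1+\varepsilon]$, the system \eqref{Eq:YM} has a unique solution $A\in C^\infty([0,T)\times\R^d)$ with
\begin{equation*}
(A(0,\cdot),\partial_tA(0,\cdot))=(\Phi,\Phi+\Lambda\Phi)+(\varphi_0,\varphi_1),
\end{equation*}
and this solution blows up at the origin as $t\to T^-$. If $\varphi$ is defined by
\begin{equation}\label{Eq:Decomp}
A(t,x)=\frac1{T-t}\left(\Phi\Big(\frac x{T-t}\Big)+\varphi\Big(t,\frac x{T-t}\Big)\right),
\end{equation}
then
\begin{equation}\label{Eq:Decay}
\norm{\varphi(t,\cdot)}_{\dot H^s(\R^d)}+\norm{(1+\Lambda)\varphi(t,\cdot)+(T-t)\partial_t\varphi(t,\cdot)}_{\dot H^{s-1}(\R^d)}\lesssim(T-t)^\omega
\end{equation}
for all $s\in[\frac{d-1}2,\frac d2]$ and $t\in[0,T)$. Moreover, $(T-t)A(t,(T-t)\cdot)\to\Phi$ uniformly on $\R^d$ as $t\to T^-$.
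\end{theorem}

\begin{remark}
We use no lemma of \cite{Glo23} and no earlier result on mode stability. Besides the reduction \eqref{Eq:Radial} and the solution \eqref{Def:BB}, we take for granted only textbook material. Its most substantial part is the theorem on compact perturbations of semigroups stated in Section \ref{Sec:Lin}.
\end{remark}

\subsection{Related results and discussion}
Self-similar blowup for \eqref{Eq:Radial} was first constructed by Cazenave-Shatah-Tahvildar-Zadeh \cite{CST98}. The closed form \eqref{Def:BB} for $d=5$ is due to Bizo\'n \cite{Biz02}, and the simulations in \cite{BizTab01,BizBie15} indicate that $u_T$ describes generic blowup. Its stability in the backward lightcone was proved for $d=5$ by Donninger \cite{Don14} and Costin-Donninger-Glogi\'c-Huang \cite{CDGH16}, and for all odd $d$ by Glogi\'c \cite{Glo22b}. Theorem \ref{Thm:Main} was then obtained in \cite{Glo23} within the framework of \cite{Glo22a}. Donninger-Ostermann \cite{DonOst24} have since treated, in all dimensions and in stronger norms, regions that extend past the blowup time.

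All these stability results rest on \emph{mode stability}: the linearization in similarity variables has no eigenvalue with $\Re\la\geq0$ other than $\la=1$, which comes from time translation. In \cite{CDGH16,Glo22b} this is proved by the quasi-solution method. One constructs an approximation to the ratios of consecutive Taylor coefficients of a mode, and controls the error through inequalities for large explicit polynomials. See \cite{Don23} for an exposition and \cite{DonMos26} for a recent application.

Our route is modeled on black hole theory. Whiting \cite{Whi89} proved mode stability of the Kerr spacetime by mapping the mode equation to another one that has a positive energy. Casals-Teixeira da Costa \cite{CasTei22} gave a new proof based on a permutation symmetry of three-term recurrences, and this is the kind of symmetry we use. It is the power series form of the Euler integral transformation of Heun's equation; see Kazakov-Slavyanov \cite{KazSla96} and Takemura \cite{Tak10}. We know of no earlier application of it to self-similar blowup.

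\subsection{Comments on the proof of the main result}
The overall scheme is that of \cite{Don14,Glo22b,Glo22a,Glo23}. We pass to similarity variables, treat the potential as a compact perturbation, and select the blowup time by a Lyapunov-Perron argument. The simplifications are the following.

The main one concerns mode stability (Proposition \ref{Prop:Mode}). We first remove the symmetry mode by a first order operator, which is a version of the supersymmetric removal in \cite{CDGH16}. With $n=d+2$, we then multiply the $k$-th Taylor coefficient of the resulting function by
\begin{equation*}
\prod_{j=1}^k\frac{2j+n}{2j+\la+1}.
\end{equation*}
For the equation satisfied by the new function, one integration by parts gives $I_0+\la I_1+\la^2I_2=0$ with positive $I_0,I_1,I_2$. This is impossible for $\Re\la\geq0$. The same computation shows that $\la=1$ is algebraically simple.

Second, we estimate the quadratic part of the nonlinearity on $\R^{d+2}$ but the cubic part on $\R^d$, where the weight $r^2$ disappears. Both then fall under one standard Leibniz inequality (Lemma \ref{Lem:Product}). This replaces the weighted estimates, case distinctions, and interpolation arguments of \cite{Glo23}, and it also yields compactness and persistence of regularity.

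Finally, the free semigroup is just the rescaled wave group, so no generation theorem is needed for it. Since the potential gains a derivative, eigenfunctions are smooth, and we never have to compare Frobenius indices with fractional Sobolev exponents.

\subsection{Notation and conventions}
Throughout, $d\geq5$ and $n:=d+2$. A radial function on $\R^n$ and its profile are denoted by the same letter. The Fourier transform $\hat f=\mc Ff$ is normalized to be unitary, and $|D|$ is the multiplier with symbol $|\zeta|$. The space $\dot H^s$ consists of the tempered distributions $f$ with $\hat f\in L^1_{\mathrm{loc}}$ and $\norm f_{\dot H^s}:=\norm{|\zeta|^s\hat f}_{L^2}<\infty$. We write $\lesssim$ and $\simeq$ for inequality and equivalence up to constants.

\section{Passage to similarity variables}

\noindent We regard \eqref{Eq:Radial} as a wave equation for a radial function on $\R^n$. For a pair $\mb u=(u_1,u_2)$ and $\mu>0$ put
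\begin{equation*}
\mb R_\mu\mb u:=\big(\mu^2u_1(\mu\,\cdot),\,\mu^3u_2(\mu\,\cdot)\big).
\end{equation*}
Given $T>0$, we introduce
\begin{equation}\label{Def:Psi}
\tau:=\ln\frac T{T-t},\qquad \Psi(\tau):=\mb R_{T-t}\big(u(t,\cdot),\partial_tu(t,\cdot)\big),
\end{equation}
and we call the new spatial variable $\xi\in\R^n$. By the chain rule, \eqref{Eq:Radial} for $0\leq t<T$ is equivalent to
\begin{equation}\label{Eq:Evol}
\partial_\tau\Psi=\mb L_0\Psi+\mb N_0(\Psi)
\end{equation}
for $\tau\geq0$, where
\begin{equation*}
\mb L_0:=\begin{pmatrix}-\Lambda-2&1\\ \Delta&-\Lambda-3\end{pmatrix},\qquad
\mb N_0(\mb u):=\begin{pmatrix}0\\(d-2)(3u_1^2-|\xi|^2u_1^3)\end{pmatrix}.
\end{equation*}
The solution \eqref{Def:BB} becomes the static solution
\begin{equation*}
\Psi_0:=(\phi,g),\qquad g:=(\Lambda+2)\phi=\frac{2\alpha\beta}{(|\xi|^2+\beta)^2}.
\end{equation*}
Suppose that $(u,\partial_tu)|_{t=0}=\Psi_0+\mb v$ and write $\Psi=\Psi_0+\mb h$. Then
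\begin{equation}\label{Eq:Pert}
\partial_\tau\mb h=\mb L\mb h+\mb N(\mb h),\qquad \mb h(0)=\mb U(\mb v,T):=\mb R_T(\Psi_0+\mb v)-\Psi_0,
\end{equation}
with
\begin{equation*}
\mb V:=\mb N_0'(\Psi_0),\qquad \mb L:=\mb L_0+\mb V,\qquad \mb N(\mb h):=\mb N_0(\Psi_0+\mb h)-\mb N_0(\Psi_0)-\mb V\mb h.
\end{equation*}
From \eqref{Def:ab} we have $3(d-2)\alpha=2n+6\beta$ and $(d-2)\alpha^2=8(1+\beta)$. Hence $\mb V\mb u=(0,Vu_1)$, where, with $z:=|\xi|^2$,
\begin{equation}\label{Def:V}
V=(d-2)(6\phi-3z\phi^2)=\frac{4n+12\beta}{z+\beta}-\frac{24(1+\beta)z}{(z+\beta)^2}.
\end{equation}
The only other facts about $\beta$ that we need are
\begin{equation}\label{Eq:Beta}
\beta>1\qquad\text{and}\qquad3\beta>n-6.
\end{equation}
Both follow from $3\beta\geq2d-5$.

\section{The linear flow in similarity variables}

\subsection{Functional setup}\label{Sec:Setup}
For $s\geq\frac d2$ let $X^s$ and $Y^s$ be the spaces of complex radial functions in
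\begin{equation*}
\dot H^{\frac{d-1}2}\cap\dot H^s(\R^n)\qquad\text{and}\qquad\dot H^{\frac{d-3}2}\cap\dot H^{s-1}(\R^n),
\end{equation*}
respectively, and set
\begin{equation*}
\mc H^s:=X^s\times Y^s,\qquad\mc H:=\mc H^{\frac d2},\qquad\mc H^\infty:=\bigcap_s\mc H^s.
\end{equation*}
The lower exponents lie in $(0,\frac n2)$. Therefore $X^s$ and $Y^s$ are Hilbert spaces, each embeds into a Lebesgue space, and radial $C_c^\infty$ functions are dense in both. We record three elementary facts.
\begin{enumerate}
\item[(i)] Split $u=u_{\mathrm{lo}}+u_{\mathrm{hi}}$ by cutting $\hat u$ at $|\zeta|=1$. Then $u\mapsto u_{\mathrm{lo}}$ is bounded from $X^s$ to every $X^{s'}$, and $u\mapsto u_{\mathrm{hi}}$ is bounded from $X^s$ to $H^s(\R^n)$.
\item[(ii)] If $s>k+1+\frac n2$, then the $\mc H^s$-norm controls the supremum of all derivatives of order at most $k$. This is the Cauchy-Schwarz inequality on the Fourier side.
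\item[(iii)] Let $\Sigma$ be the set of smooth radial pairs with $|\partial^\gamma u_j(\xi)|\lesssim_\gamma(1+|\xi|)^{-1-j-|\gamma|}$ for $j=1,2$ and all $\gamma$. Then $\Sigma\subset\mc H^\infty$, since by scaling the smooth dyadic piece of $\mb u$ at $|\xi|\simeq2^k$ has $\mc H^s$-norm $O(2^{-k/2})$. Note that $\Psi_0\in\Sigma$.
\end{enumerate}

To a radial Schwartz function $u$ on $\R^n$ we associate the vector field $U(x):=u(|x|)x$ on $\R^d$. Bochner's relation \cite[Chapter IV, \S3]{SteWei71} says that
\begin{equation}\label{Eq:Bochner}
\hat U(\zeta)=-i\,\hat u(|\zeta|)\,\zeta,
\end{equation}
where the transform is $d$-dimensional on the left and $n$-dimensional on the right. Integration in polar coordinates gives, for $s\geq0$,
\begin{equation}\label{Eq:Norms}
\norm{u(|\cdot|)\sigma}_{\dot H^s(\R^d)}\simeq\norm U_{\dot H^s(\R^d)}\simeq\norm u_{\dot H^s(\R^n)}.
\end{equation}
By density, \eqref{Eq:Norms} extends to $u\in X^{d/2}$ for $s\in[\frac{d-1}2,\frac d2]$, and to $u\in Y^{d/2}$ for $s\in[\frac{d-3}2,\frac d2-1]$.

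\subsection{The free semigroup on $\mc H^s$}
Denote the wave group by
\begin{equation*}
\mb W(t):=\begin{pmatrix}\cos(t|D|)&|D|^{-1}\sin(t|D|)\\-|D|\sin(t|D|)&\cos(t|D|)\end{pmatrix}.
\end{equation*}

\begin{proposition}\label{Prop:Free}
For every $s\geq\frac d2$, the operators $\mb S_0(\tau):=\mb R_{e^{-\tau}}\mb W(1-e^{-\tau})$, $\tau\geq0$, form a strongly continuous semigroup on $\mc H^s$, and
\begin{equation}\label{Eq:Free}
\norm{\mb S_0(\tau)\mb u}_{\mc H^s}\leq e^{-\tau/2}\norm{\mb u}_{\mc H^s}.
\end{equation}
The generator is $\mb L_0$, acting in the sense of distributions on $\{\mb u\in\mc H^s:\mb L_0\mb u\in\mc H^s\}$.
\end{proposition}

\begin{proof}
Both $\mb W(t)$ and $\mb R_\mu$ are strongly continuous groups, and the semigroup law follows from $\mb W(t)\mb R_\mu=\mb R_\mu\mb W(\mu t)$. The norm of $\dot H^r\times\dot H^{r-1}(\R^n)$ is preserved by $\mb W(t)$, while $\mb R_\mu$ multiplies it by $\mu^{r+1-d/2}$. For $r\geq\frac{d-1}2$ and $\mu\leq1$ this factor is at most $\mu^{1/2}$, which proves \eqref{Eq:Free}. Both groups also act on tempered distributions, where differentiation in $\tau$ gives
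\begin{equation}\label{Eq:Generator}
\mb S_0(\tau)\mb u-\mb u=\int_0^\tau\mb S_0(\tau')\mb L_0\mb u\,d\tau'.
\end{equation}
Dividing by $\tau$ and letting $\tau\to0$ identifies the generator and its domain.
\end{proof}

\section{Stability analysis in similarity variables}

\noindent In this section we show that, for small $\mb v$ and a suitable $T$, the problem \eqref{Eq:Pert} has an exponentially decaying solution. We start with the nonlinearity, because its estimates also give what we need to know about $\mb V$.

\subsection{Estimates of the nonlinearity}

\begin{lemma}\label{Lem:Product}
Let $m\geq3$, $k\in\{2,3\}$, and $s\geq1$. Then
\begin{equation*}
\norm{f_1\cdots f_k}_{\dot H^{s-1}(\R^m)}\lesssim\sum_{i=1}^k\norm{f_i}_{\dot H^s(\R^m)}\prod_{j\neq i}\norm{f_j}_{\dot H^{\frac m2-\frac1{k-1}}(\R^m)}
\end{equation*}
for all Schwartz functions $f_1,\dots,f_k$ on $\R^m$.
\end{lemma}

\begin{proof}
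The function $f_j^*:=\mc F^{-1}|\hat f_j|$ has the same Sobolev norms as $f_j$. By the inequality $|\zeta_1+\dots+\zeta_k|^{s-1}\lesssim\sum_i|\zeta_i|^{s-1}$, Plancherel's theorem, and H\"older's inequality,
\begin{equation*}
\norm{f_1\cdots f_k}_{\dot H^{s-1}}\lesssim\sum_i\Big\|\big(|D|^{s-1}f_i^*\big)\prod_{j\neq i}f_j^*\Big\|_{L^2}\leq\sum_i\norm{|D|^{s-1}f_i^*}_{L^{\frac{2m}{m-2}}}\prod_{j\neq i}\norm{f_j^*}_{L^{m(k-1)}}.
\end{equation*}
Now apply the Sobolev embeddings $\dot H^1\hookrightarrow L^{\frac{2m}{m-2}}$ and $\dot H^{\frac m2-\frac1{k-1}}\hookrightarrow L^{m(k-1)}$.
\end{proof}

\begin{proposition}\label{Prop:Nonlin}
For every $s\geq\frac d2$, the operator $\mb N_0$ is a continuous polynomial map on $\mc H^s$, and
\begin{equation}\label{Eq:Tame}
\norm{\mb N_0(\mb u)}_{\mc H^s}\lesssim\big(\norm{\mb u}_{\mc H}+\norm{\mb u}_{\mc H}^2\big)\norm{\mb u}_{\mc H^s}.
\end{equation}
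Moreover, for $\mb h,\tilde{\mb h}$ in the unit ball of $\mc H$,
\begin{equation}\label{Eq:Lip}
\norm{\mb N(\mb h)-\mb N(\tilde{\mb h})}_{\mc H}\lesssim\big(\norm{\mb h}_{\mc H}+\norm{\tilde{\mb h}}_{\mc H}\big)\norm{\mb h-\tilde{\mb h}}_{\mc H}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_1,u_2,u_3$ be radial Schwartz functions on $\R^n$. We apply Lemma \ref{Lem:Product} with each of the exponents $\frac{d-1}2$ and $s$. For $(m,k)=(n,2)$ we have $\frac m2-\frac1{k-1}=\frac d2$, so that
\begin{equation*}
\norm{u_1u_2}_{Y^s}\lesssim\norm{u_1}_{X^s}\norm{u_2}_{X^{d/2}}+\norm{u_2}_{X^s}\norm{u_1}_{X^{d/2}}.
\end{equation*}
The vector field on $\R^d$ associated to $|\xi|^2u_1u_2u_3$ is $(U_1\cdot U_2)U_3$. For $(m,k)=(d,3)$ we have $\frac m2-\frac1{k-1}=\frac{d-1}2$, so the lemma and \eqref{Eq:Norms} give
\begin{equation*}
\norm{|\xi|^2u_1u_2u_3}_{Y^s}\lesssim\sum_{i=1}^3\norm{u_i}_{X^s}\prod_{j\neq i}\norm{u_j}_{X^{d/2}}.
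\end{equation*}
Both bounds extend to $X^s$ by density, which proves the claims about $\mb N_0$. Since $\Psi_0\in\mc H$, the map $\mb N$ is a continuous polynomial on $\mc H$ with no constant or linear term. This gives \eqref{Eq:Lip}.
\end{proof}

\subsection{Compactness of the linear perturbation}

\begin{lemma}\label{Lem:V}
The operator $\mb V$ is bounded from $\mc H^s$ to $\mc H^{s+1}$ for every $s\geq\frac d2$, and it is compact on $\mc H$.
\end{lemma}

\begin{proof}
We use facts (i)--(iii) of Section \ref{Sec:Setup}. As $\Psi_0\in\mc H^\infty$, the operator $\mb V=\mb N_0'(\Psi_0)$ is bounded on $\mc H^{s+1}$. Hence $\norm{Vu_{\mathrm{lo}}}_{Y^{s+1}}\lesssim\norm u_{X^s}$. Since $V$ and all its derivatives are bounded, we also have $\norm{Vu_{\mathrm{hi}}}_{Y^{s+1}}\lesssim\norm{Vu_{\mathrm{hi}}}_{H^s}\lesssim\norm u_{X^s}$. This proves the first claim.

Next, choose pairs $\Psi_k$, $k\geq1$, of radial $C_c^\infty$ functions converging to $\Psi_0$ in $\mc H$. By Proposition \ref{Prop:Nonlin}, $\mb N_0'(\Psi_k)\to\mb V$ in operator norm. Each $\mb N_0'(\Psi_k)$ has the form $\mb u\mapsto(0,\chi u_1)$ with $\chi\in C_c^\infty(\R^n)$. Multiplication by $\chi$ is bounded from $X^{d/2}$ to $H^{d/2}$, and its values have a common compact support. By Rellich's theorem it is compact as a map into $H^{d/2-1}$, and hence into $Y^{d/2}$. Thus $\mb V$ is a norm limit of compact operators.
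\end{proof}

\subsection{Spectral analysis of the linearized operator}
From now on $\mb L$ is regarded as an operator on $\mc H$ with domain $\mc D(\mb L)=\{\mb u\in\mc H:\mb L_0\mb u\in\mc H\}$. The symmetry mode is
\begin{equation}\label{Def:g}
\mb g:=\partial_T\mb R_T\Psi_0\big|_{T=1}=\big(g,(\Lambda+3)g\big)\in\Sigma.
\end{equation}
To deal with eigenvectors and generalized eigenvectors at the same time, we study the equation
\begin{equation}\label{Eq:Spec}
(\mb L-\la)\mb u=\kappa\mb g,\qquad\kappa\in\C.
\end{equation}
In components it is equivalent to
\begin{gather}
u_2=(\Lambda+\la+2)u_1+\kappa g,\label{Eq:Comp1}\\
\big[\Delta+V-(\Lambda+\la+2)(\Lambda+\la+3)\big]u_1=\kappa(2\Lambda+\la+6)g.\label{Eq:Comp2}
\end{gather}
Suppose that $u_1$ is smooth. A smooth radial function is a smooth function of $z=|\xi|^2$, so we may write $u_1=g\,y(z)$ with $y\in C^\infty[0,\infty)$. In the variable $z$, the operator in brackets is
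\begin{equation*}
4z(1-z)\partial_z^2+\big(2n-(4\la+14)z\big)\partial_z+V-(\la+2)(\la+3).
\end{equation*}
We have $\partial_zg=-2g/(z+\beta)$ and $\partial_z^2g=6g/(z+\beta)^2$, and \eqref{Def:V} shows that
\begin{equation*}
\frac{24z(1-z)}{(z+\beta)^2}-\frac{4n-(8\la+28)z}{z+\beta}+V=12+\frac{8(\la-1)z}{z+\beta}.
\end{equation*}
Since $(\la+2)(\la+3)-12=(\la-1)(\la+6)$, equation \eqref{Eq:Comp2} becomes
\begin{equation}\label{Eq:y}
4z(1-z)y''+\big(2n-(4\la+14)z\big)y'-(\la+6)\eta=\frac{8z}{z+\beta}\big(2(1-z)y'-\eta\big),
\end{equation}
where $\eta:=(\la-1)y+\kappa$. The solution $y=1$, $\la=1$, $\kappa=0$ shows that $\mb g\in\mc D(\mb L)$ and $\mb L\mb g=\mb g$.

\begin{proposition}[Mode stability]\label{Prop:Mode}
Let $\Re\la\geq0$ and $\kappa\in\C$. If $y\in C^\infty[0,\infty)$ solves \eqref{Eq:y}, then $y$ is constant and $\eta=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Removal of the symmetry mode.} Put $\vartheta:=2z\partial_z$. We will use the rules $\vartheta(zf)=z(\vartheta+2)f$ and $2\partial_z(zf)=(\vartheta+2)f$. Define $w\in C^\infty[0,\infty)$ by
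\begin{equation}\label{Def:w}
(z+\beta)w=2(1-z)y'-\eta.
\end{equation}
Differentiation gives
\begin{equation}\label{Eq:dw}
\big((z+\beta)w\big)'=2(1-z)y''-(\la+1)y'=(2\partial_z-\vartheta-\la-1)y'.
\end{equation}
By \eqref{Def:w} and \eqref{Eq:dw}, the left side of \eqref{Eq:y} equals
\begin{equation*}
(\vartheta+\la+6)\big((z+\beta)w\big)+2(n-\la-6)y',
\end{equation*}
and the right side equals $8zw$. So \eqref{Eq:y} reads
\begin{equation*}
\beta(\vartheta+\la+6)w+z(\vartheta+\la)w+2(n-\la-6)y'=0.
\end{equation*}
Apply $2\partial_z-\vartheta-\la-1$ to this identity. By \eqref{Eq:dw}, the last term turns into $(n-\la-6)(2\beta\partial_z+\vartheta+2)w$. Collecting terms, we obtain
\begin{equation}\label{Eq:w}
\mc T_{n,\la+1}w=0,
\end{equation}
where
\begin{align*}
\mc T_{p,q}&:=2\beta\,\partial_z(\vartheta+p)-Q(\vartheta)-z(\vartheta+\la)(\vartheta+q+2),\\
Q(\vartheta)&:=\beta(\vartheta+\la+1)(\vartheta+\la+6)-(\vartheta+2)(\vartheta+n-6).
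\end{align*}

It suffices to prove that $w=0$. Indeed, \eqref{Eq:dw} then gives $y'=C_\pm|1-z|^{-(\la+1)/2}$ on the two sides of $z=1$. As $y'$ is bounded near $1$, we get $y'=0$, and then $\eta=0$ by \eqref{Def:w}.

\medskip
\noindent\emph{Step 2: Exchange of $p$ and $q$.} The leading coefficient of $\mc T_{p,q}$ is $4z(1-z)(z+\beta)$. So the finite singular points of \eqref{Eq:w} are $0$, $1$, and $-\beta$, and they are regular. By Frobenius' method, on either side of such a point $z_0$ every solution is a finite sum of terms $|z-z_0|^r(\ln|z-z_0|)^jH(z)$, with $r\in\C$, $j\in\{0,1\}$, and $H$ holomorphic near $z_0$. If the solution is $C^\infty$ up to $z_0$, then by uniqueness of asymptotic expansions this convergent expansion is its Taylor series. Hence $w$ is real-analytic on $[0,\infty)$.

By continuation from $z=0$, the function $w$ extends holomorphically to the disc $|z|<\beta$ slit along $[1,\beta)$. It is also holomorphic near $z=1$. Since $\beta>1$, its Taylor series $\sum_kw_kz^k$ has radius of convergence greater than $1$.

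For a power series, the equation $\mc T_{p,q}w=0$ means that
\begin{equation}\label{Eq:Rec}
\beta(2k+2)(2k+2+p)\,w_{k+1}=Q(2k)\,w_k+(2k-2+\la)(2k+q)\,w_{k-1}
\end{equation}
for all $k\geq0$, where $w_{-1}:=0$. Take $(p,q)=(n,\la+1)$ and define
\begin{equation*}
m_k:=\prod_{j=1}^k\frac{2j+p}{2j+q},\qquad\tilde w(z):=\sum_{k\geq0}m_kw_kz^k.
\end{equation*}
The numbers $m_k$ are finite and nonzero, and $m_{k+1}/m_k\to1$. Therefore $\tilde w$ is holomorphic in a neighborhood of $[0,1]$. Now multiply \eqref{Eq:Rec} by $m_k$ and use
\begin{equation*}
(2k+2+p)\,m_k=(2k+2+q)\,m_{k+1},\qquad(2k+q)\,m_k=(2k+p)\,m_{k-1},
\end{equation*}
the latter for $k\geq1$. We see that the sequence $m_kw_k$ satisfies \eqref{Eq:Rec} with $p$ and $q$ interchanged. That is,
\begin{equation}\label{Eq:wt}
\mc T_{\la+1,n}\tilde w=0.
\end{equation}

\medskip
\noindent\emph{Step 3: The energy identity.} Written out, \eqref{Eq:wt} is
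\begin{multline}\label{Eq:wt2}
4z(1-z)(z+\beta)\tilde w''+2\Big[\beta(\la+3)+\big(n-2-\beta(2\la+9)\big)z-(\la+n+4)z^2\Big]\tilde w'\\
=\Big[2(3\beta-n+6)+\la\big(7\beta+(n+2)z\big)+\la^2\beta\Big]\tilde w.
\end{multline}
For $0<z<1$ put
\begin{equation*}
a:=\frac1z,\qquad b:=\frac1{1-z},\qquad c:=\frac1{z+\beta},
\end{equation*}
and note that $a,b>1>c>0$. After division by the leading coefficient, the coefficient of $\tilde w'$ in \eqref{Eq:wt2} is $\frac12(P_0+\la P_1)$, where
\begin{equation*}
P_0:=3a-6b+(n-5)c,\qquad P_1:=a-b-c.
\end{equation*}
We remove $\la$ from this coefficient and pass to Sturm-Liouville form by setting
\begin{equation*}
f:=\Big(\frac{z(1-z)}{z+\beta}\Big)^{\la/4}\tilde w,\qquad\varrho:=z^{\frac32}(1-z)^3(z+\beta)^{\frac{n-5}2}.
\end{equation*}
The factor in front of $\tilde w$ has logarithmic derivative $\frac\la4P_1$, and $\varrho'/\varrho=\frac12P_0$. Hence
\begin{equation}\label{Eq:f}
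(\varrho f')'=\varrho\,(W_0+\la W_1+\la^2W_2)f,
\end{equation}
with
\begin{align*}
W_0&=\tfrac12(3\beta-n+6)\,abc,\\
W_1&=\tfrac14P_1'+\tfrac18P_0P_1+\tfrac14\big(7\beta+(n+2)z\big)abc,\\
W_2&=\tfrac1{16}P_1^2+\tfrac14\beta\,abc.
\end{align*}
Clearly $W_2>0$, and $W_0>0$ by \eqref{Eq:Beta}. Using $P_1'=-a^2-b^2+c^2$ and $(7\beta+(n+2)z)abc=7ab+(n-5)bc$, we also find
\begin{equation*}
8W_1=a^2+4b^2+2c^2+6bc+a(5b-3c)+(n-5)\,c\,(a+b-c)>0.
\end{equation*}

Since $\Re\la\geq0$, on $(0,1)$ we have $f=O(1)$ and $f'=O(ab)$. Also $W_j=O(a^2b^2)$. The function $\varrho\,a^2b^2$ is integrable on $(0,1)$, and $\varrho\,ab$ vanishes at both endpoints. So we may multiply \eqref{Eq:f} by $\bar f$ and integrate by parts without boundary terms. This gives
\begin{equation*}
\int_0^1\varrho\big(|f'|^2+W_0|f|^2\big)\,dz+\la\int_0^1\varrho\,W_1|f|^2\,dz+\la^2\int_0^1\varrho\,W_2|f|^2\,dz=0.
\end{equation*}
If $f\neq0$, all three integrals are positive. But the roots of a quadratic polynomial with positive coefficients have negative real part. Hence $f=0$, and so $w_k=0$ for all $k$. By analyticity, $w=0$ on $[0,\infty)$.
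\end{proof}

\begin{remark}
The Frobenius indices explain the role of Step 2. At $z=1$, those of \eqref{Eq:w} are $0$ and $\frac{n-5}2-\la$. For $\Re\la<\frac{n-5}2$ the solution with index $0$ is the dominant one, so no weighted $L^2$ condition can single it out. For \eqref{Eq:wt} the indices are $\{0,-\frac{\la+1}2\}$ at $z=0$ and $\{0,-\frac{\la+4}2\}$ at $z=1$. They do not involve the dimension, and for $\Re\la\geq0$ the analytic solution is the subdominant one at both endpoints.
\end{remark}

\begin{proposition}\label{Prop:Spec}
Every generalized eigenvector of $\mb L$ whose eigenvalue satisfies $\Re\la\geq0$ is a multiple of $\mb g$.
\end{proposition}

\begin{proof}
By induction on the length of a Jordan chain, it suffices to show that any solution $\mb u\in\mc D(\mb L)$ of \eqref{Eq:Spec} with $\Re\la\geq0$ is a multiple of $\mb g$. We have $(\la-\mb L_0)\mb u=\mb V\mb u-\kappa\mb g$, so Proposition \ref{Prop:Free} gives
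\begin{equation*}
\mb u=\int_0^\infty e^{-\la\tau}\,\mb S_0(\tau)(\mb V\mb u-\kappa\mb g)\,d\tau.
\end{equation*}
If $\mb u\in\mc H^s$, then this integral converges in $\mc H^{s+1}$, by Lemma \ref{Lem:V} and \eqref{Eq:Free}. Thus $\mb u\in\mc H^\infty$, and $\mb u$ is smooth. Proposition \ref{Prop:Mode} now shows that $u_1=yg$ for a constant $y$ with $(\la-1)y+\kappa=0$. By \eqref{Eq:Comp1}, $u_2=y(\Lambda+3)g$, and so $\mb u=y\mb g$.
\end{proof}

\subsection{Linear stability of the static profile}\label{Sec:Lin}
We use the following standard result on quasi-compact semigroups \cite[Theorem V.3.7 and Proposition V.3.9]{EngNag00}.

\begin{quote}
\emph{Let $G$ generate a strongly continuous semigroup on a Banach space whose operator norm decays exponentially, and let $K$ be compact. Then $G+K$ generates a strongly continuous semigroup $S(\tau)$. The generalized eigenvectors of $G+K$ with eigenvalues in $\{\Re\la\geq0\}$ span the range of a bounded finite rank projection $P$ that commutes with $S(\tau)$, and $\norm{S(\tau)(I-P)}\lesssim e^{-\omega\tau}$ for some $\omega>0$.}
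\end{quote}

\begin{proposition}\label{Prop:Lin}
The operator $\mb L$ generates a strongly continuous semigroup $\mb S(\tau)$ on $\mc H$. There are $\omega>0$ and a bounded linear functional $\ell$ with $\ell(\mb g)=1$ such that the projection $\mb P\mb u:=\ell(\mb u)\mb g$ satisfies
\begin{equation}\label{Eq:Lin}
\mb S(\tau)\mb P=e^\tau\mb P,\qquad\norm{\mb S(\tau)(\mb I-\mb P)\mb u}_{\mc H}\lesssim e^{-\omega\tau}\norm{\mb u}_{\mc H}.
\end{equation}
If $\mb u$ is real-valued, then so are $\mb S(\tau)\mb u$ and $\ell(\mb u)$.
\end{proposition}

\begin{proof}
By Proposition \ref{Prop:Free} and Lemma \ref{Lem:V}, the result above applies with $G=\mb L_0$ and $K=\mb V$. By Proposition \ref{Prop:Spec} and $\mb L\mb g=\mb g$, the range of the projection is $\C\mb g$, and \eqref{Eq:Lin} follows. Finally, $\mb L$ commutes with complex conjugation, hence so do $\mb S(\tau)$ and $\mb P=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)$.
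\end{proof}

\subsection{Existence of global strong solutions for small data}
From here on all functions are real-valued. Let $\mc X$ be the Banach space of $\mb h\in C([0,\infty),\mc H)$ with
\begin{equation*}
\norm{\mb h}_{\mc X}:=\sup_{\tau\geq0}e^{\omega\tau}\norm{\mb h(\tau)}_{\mc H}<\infty.
\end{equation*}

\begin{theorem}\label{Thm:Sim}
There is $M_0\geq1$ such that, for all sufficiently small $\varepsilon>0$ and all $\mb v\in\mc H$ with $\norm{\mb v}_{\mc H}\leq\varepsilon/M_0$, one can find $T\in[1-\varepsilon,1+\varepsilon]$ and $\mb h\in\mc X$ with $\norm{\mb h}_{\mc X}\lesssim\varepsilon$ and
\begin{equation}\label{Eq:Duhamel}
\mb h(\tau)=\mb S(\tau)\mb U(\mb v,T)+\int_0^\tau\mb S(\tau-\tau')\mb N(\mb h(\tau'))\,d\tau',\qquad\tau\geq0.
\end{equation}
\end{theorem}

\begin{proof}
For $\mb u\in\mc H$ and $\mb h\in\mc X$ define
\begin{multline*}
\mb K_{\mb u}(\mb h)(\tau):=\mb S(\tau)(\mb I-\mb P)\mb u+\int_0^\tau\mb S(\tau-\tau')(\mb I-\mb P)\mb N(\mb h(\tau'))\,d\tau'\\
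-\int_\tau^\infty e^{\tau-\tau'}\mb P\mb N(\mb h(\tau'))\,d\tau'.
\end{multline*}
We have $\mb K_{\mb 0}(\mb 0)=\mb 0$. On the unit ball of $\mc X$, the bounds \eqref{Eq:Lip} and \eqref{Eq:Lin} give
\begin{equation*}
\norm{\mb K_{\mb u}(\mb h)-\mb K_{\tilde{\mb u}}(\tilde{\mb h})}_{\mc X}\lesssim\norm{\mb u-\tilde{\mb u}}_{\mc H}+\big(\norm{\mb h}_{\mc X}+\norm{\tilde{\mb h}}_{\mc X}\big)\norm{\mb h-\tilde{\mb h}}_{\mc X}.
\end{equation*}
So, for all small $\mb u$, the map $\mb K_{\mb u}$ is a contraction of a fixed small ball in $\mc X$. Its fixed point $\mb h_{\mb u}$ is Lipschitz in $\mb u$, and $\norm{\mb h_{\mb u}}_{\mc X}\lesssim\norm{\mb u}_{\mc H}$. The fixed point equation can be rewritten as
\begin{equation*}
\mb h_{\mb u}(\tau)=\mb S(\tau)\big(\mb u-\Gamma(\mb u)\mb g\big)+\int_0^\tau\mb S(\tau-\tau')\mb N(\mb h_{\mb u}(\tau'))\,d\tau',
\end{equation*}
where $\Gamma$ is the continuous real function
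\begin{equation*}
\Gamma(\mb u):=\ell(\mb u)+\int_0^\infty e^{-\tau}\ell\big(\mb N(\mb h_{\mb u}(\tau))\big)\,d\tau=\ell(\mb u)+O(\norm{\mb u}_{\mc H}^2).
\end{equation*}

It remains to find $T$ with $\Gamma(\mb U(\mb v,T))=0$. We have $T\partial_T\mb R_T=\mb R_T\operatorname{diag}(\Lambda+2,\Lambda+3)$, and the diagonal operator preserves $\Sigma$. Hence $T\mapsto\mb R_T\Psi_0$ is a smooth curve in $\mc H$. By \eqref{Def:g}, for $|T-1|\leq\varepsilon$,
\begin{equation*}
\norm{\mb U(\mb v,T)-(T-1)\mb g}_{\mc H}\lesssim\varepsilon^2+\frac\varepsilon{M_0},
\end{equation*}
and therefore
\begin{equation*}
\Gamma(\mb U(\mb v,T))=T-1+O\Big(\varepsilon^2+\frac\varepsilon{M_0}\Big).
\end{equation*}
The left side is continuous in $T$. For large $M_0$ and small $\varepsilon$ it has opposite signs at $T=1\pm\varepsilon$, so it vanishes at some $T$ in between. For this $T$ we take $\mb h:=\mb h_{\mb U(\mb v,T)}$.
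\end{proof}

\subsection{Upgrade to classical solutions}

\begin{proposition}\label{Prop:Smooth}
If $\mb v\in\mc H^\infty$ in Theorem \ref{Thm:Sim}, then $\Psi:=\Psi_0+\mb h$ is smooth on $[0,\infty)\times\R^n$ and solves \eqref{Eq:Evol} pointwise.
\end{proposition}

\begin{proof}
Insert the identity $\mb S(\tau)=\mb S_0(\tau)+\int_0^\tau\mb S_0(\tau-\tau')\mb V\mb S(\tau')\,d\tau'$ into \eqref{Eq:Duhamel}, and use \eqref{Eq:Generator} for $\Psi_0$, which satisfies $\mb L_0\Psi_0=-\mb N_0(\Psi_0)$. This gives
\begin{equation}\label{Eq:Duhamel0}
\Psi(\tau)=\mb S_0(\tau)\Psi(0)+\int_0^\tau\mb S_0(\tau-\tau')\mb N_0(\Psi(\tau'))\,d\tau',
\end{equation}
where $\Psi(0)=\mb R_T(\Psi_0+\mb v)\in\mc H^\infty$. Fix $s\geq\frac d2$. As $\mb N_0$ is Lipschitz on bounded subsets of $\mc H^s$, equation \eqref{Eq:Duhamel0} has a solution in $\mc H^s$ that continues as long as its norm stays bounded. By uniqueness in $\mc H$, this solution agrees with $\Psi$. Since $\Psi$ is bounded in $\mc H$, we get from \eqref{Eq:Tame} that
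\begin{equation*}
\norm{\Psi(\tau)}_{\mc H^s}\leq\norm{\Psi(0)}_{\mc H^s}+C_s\int_0^\tau\norm{\Psi(\tau')}_{\mc H^s}\,d\tau'
\end{equation*}
on the interval of existence. By Gronwall's inequality this interval is $[0,\infty)$.

Thus $\Psi\in C([0,\infty),\mc H^s)$ for every $s$, and all $\xi$-derivatives of $\Psi$ are continuous in $(\tau,\xi)$. By \eqref{Eq:Duhamel0}, equation \eqref{Eq:Evol} holds in the sense of distributions. It expresses $\partial_\tau\Psi$ through $\xi$-derivatives, so induction on the number of $\tau$-derivatives shows that $\Psi$ is smooth.
\end{proof}

\section{Back to physical coordinates: Proof of Theorem \ref{Thm:Main}}

\noindent\emph{Existence.} Write $\varphi_j=v_j(|\cdot|)\sigma$ for $j=0,1$. Restricting a component of $\varphi_j$ to a coordinate axis, we see that $rv_j(r)$ extends to an odd Schwartz function. So $v_j$ is a radial Schwartz function on $\R^n$, and $\mb v:=(v_0,v_1)\in\mc H^\infty$. By \eqref{Eq:Norms}, the assumption \eqref{Eq:Small} implies $\norm{\mb v}_{\mc H}\leq\varepsilon/M_0$ if $M$ is large enough.

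Let $T$ and $\mb h=(h_1,h_2)$ be given by Theorem \ref{Thm:Sim}. By Proposition \ref{Prop:Smooth}, the function $\Psi_0+\mb h$ defines through \eqref{Def:Psi} a smooth solution $u$ of \eqref{Eq:Radial} on $[0,T)\times\R^n$ with initial data $\Psi_0+\mb v$. Then $A(t,x):=u(t,|x|)\sigma(x)$ is a smooth solution of \eqref{Eq:YM}. It has the required initial data because $\Phi+\Lambda\Phi=g\sigma$.

\medskip
\noindent\emph{Asymptotics.} Comparing \eqref{Def:Psi} with \eqref{Eq:Decomp} and its time derivative, we find
\begin{equation*}
\varphi(t,\cdot)=h_1(\tau)\sigma,\qquad(1+\Lambda)\varphi(t,\cdot)+(T-t)\partial_t\varphi(t,\cdot)=h_2(\tau)\sigma.
\end{equation*}
Since $\norm{\mb h(\tau)}_{\mc H}\lesssim e^{-\omega\tau}\simeq(T-t)^\omega$, the estimate \eqref{Eq:Decay} follows from \eqref{Eq:Norms}. Lemma \ref{Lem:Inf} below gives $\norm{\varphi(t,\cdot)}_{L^\infty(\R^d)}\lesssim(T-t)^\omega$, which is the asserted uniform convergence. In particular $\sup_{|x|\leq T-t}|A(t,x)|\simeq(T-t)^{-1}$ as $t\to T^-$, so $A$ blows up at the origin.

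\medskip
\noindent\emph{Uniqueness.} For any smooth solution of \eqref{Eq:YM}, equivariant or not, put $E_j:=F_{0j}$. The equations and the Bianchi identity give
\begin{equation*}
\partial_tA_j=E_j,\qquad\partial_tE_j=\mb D_kF_{kj},\qquad\partial_tF_{kj}=\mb D_kE_j-\mb D_jE_k.
\end{equation*}
Let $\delta A,\delta E,\delta F$ be the differences of these quantities for two solutions with the same initial data. Using the Euclidean inner product on matrices, set $e:=|\delta A|^2+|\delta E|^2+\frac12\sum_{j,k}|\delta F_{kj}|^2$. On compact subsets of $[0,T)\times\R^d$ we then have
\begin{equation*}
\partial_te=2\partial_k\langle\delta E_j,\delta F_{kj}\rangle+O(e).
\end{equation*}
As $e=0$ at $t=0$, integration over backward lightcones and Gronwall's inequality give $e\equiv0$. \qed

\appendix

\section{An $L^\infty$-bound for equivariant 1-forms}

\noindent The following endpoint embedding appears in \cite[Appendix A]{Glo23}. We include a direct proof.

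\begin{lemma}\label{Lem:Inf}
For $u\in X^{d/2}$ we have $\norm{u(|\cdot|)\sigma}_{L^\infty(\R^d)}\lesssim\norm u_{\dot H^{d/2}(\R^n)}$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ is a Schwartz function, and it suffices to bound $U(x)=u(|x|)x$. Put $\Omega(x):=\int_{\mathbb S^{d-1}}e^{ix\cdot\theta}\,\theta\,d\theta$. This function is smooth, vanishes at the origin, and is $O(|x|^{-(d-1)/2})$ at infinity. Hence $|\Omega(x)|\lesssim\min\{|x|,|x|^{-1}\}$. By \eqref{Eq:Bochner}, Fourier inversion, and the Cauchy-Schwarz inequality,
\begin{equation*}
|U(x)|^2\lesssim\Big(\int_0^\infty|\Omega(rx)|\,|\hat u(r)|\,r^d\,dr\Big)^2\leq\int_0^\infty|\Omega(rx)|^2\,\frac{dr}r\,\int_0^\infty|\hat u(r)|^2r^{2d+1}\,dr.
\end{equation*}
The first factor is bounded independently of $x$, and the second is a constant multiple of $\norm u^2_{\dot H^{d/2}(\R^n)}$.
\end{proof}

\end{document}
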